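# The query complexity of testing connectedness of images

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many pixels must be read to test whether a black-and-white image is connected. The answer is tight up to a factor $\log\log(1/\epsilon)$ for adaptive testers and up to a constant factor for nonadaptive ones. We give an adaptive one-sided tester with $O(\epsilon^{-1}\log(1/\epsilon))$ queries, and prove that every tester needs $\Omega(\epsilon^{-1}\log(1/\epsilon)/\log\log(1/\epsilon))$ queries. Nonadaptive testers need $\Omega(\epsilon^{-2})$ queries, even with two-sided error. We also reduce the number of queries for estimating the distance to connectedness from $O(\epsilon^{-4})$ to $O(\epsilon^{-2}\log^2(1/\epsilon))$.

## 1. Introduction

Write $[n]=\{0,\dots,n-1\}$. An *image* is a set $X\subseteq[n]^2$ of black pixels. Two pixels are adjacent if they are at distance 1. The image is *connected* if its black pixels form at most one component. Let $\operatorname{dist}(X)$ be the least number of pixel changes that make $X$ connected. The image is *$\epsilon$-far* if $\operatorname{dist}(X)\ge\epsilon n^2$.

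An *$\epsilon$-tester* queries pixels. It accepts connected images and rejects $\epsilon$-far images, each with probability at least $2/3$. It is *one-sided* if it always accepts connected images, and *nonadaptive* if it chooses all its queries in advance.

### Previous results

Raskhodnikova [10] introduced the problem and gave a tester with $O(\epsilon^{-2}\log^2(1/\epsilon))$ queries. Berman, Raskhodnikova and Yaroslavtsev [4] removed one logarithm. The best previous bounds are those of Berman, Murzabulatov, Raskhodnikova and Ristache [3]. They leave a polynomial gap in both models.

| Task | Previous upper bound | Previous lower bound | This paper |
|---|---|---|---|
| Adaptive testing | $O(\epsilon^{-3/2}\sqrt{\log(1/\epsilon)})$ [3] | $\Omega(\epsilon^{-1})$ | $O(\epsilon^{-1}\log\frac1\epsilon)$ and $\Omega\big(\epsilon^{-1}\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\big)$ |
| Nonadaptive testing | $O(\epsilon^{-2})$ [3] | $\Omega(\epsilon^{-1}\log\frac1\epsilon)$, one-sided only [3] | $\Omega(\epsilon^{-2})$, two-sided |
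| Distance estimation | $O(\epsilon^{-4})$ [2] | $\Omega(\epsilon^{-2})$, see [2] | $O(\epsilon^{-2}\log^2\frac1\epsilon)$ |

For bounded-degree graphs, Palit, Pallavoor, Raskhodnikova and Varma [9] recently proved the tight lower bound $\Omega(\epsilon^{-1}\log(1/\epsilon))$. Their proof relabels the vertices at random. It does not apply to images, where the tester knows the geometry.

### New results

**Theorem 1.** For all $n$ and all $\epsilon\le1/2$, there is an adaptive one-sided $\epsilon$-tester with query complexity and running time $O(\epsilon^{-1}\log(1/\epsilon))$.

**Theorem 2.** For all sufficiently small $\epsilon$ and all $n\ge1/\epsilon$, every $\epsilon$-tester, even an adaptive one with two-sided error, makes
$$\Omega\Big(\frac1\epsilon\cdot\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\Big)$$
queries.

**Theorem 3.** For all sufficiently small $\epsilon$ and all $n\ge1/\epsilon$, every nonadaptive $\epsilon$-tester, even with two-sided error, makes $\Omega(\epsilon^{-2})$ queries.

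**Theorem 4.** For all $n$ and all $\epsilon\le 1/2$, one can estimate $\operatorname{dist}(X)$ within $\pm\epsilon n^2$, with probability at least $2/3$, using $O(\epsilon^{-2}\log^2(1/\epsilon))$ nonadaptive queries.

Thus the nonadaptive tester of [3], which is stated for $n\ge8\epsilon^{-3/2}$, is optimal, and adaptivity gives a nearly quadratic saving. The factor $\log\log(1/\epsilon)$ between Theorems 1 and 2 remains open.

### Ideas from earlier work

- Searching for small components is due to Goldreich and Ron [7]. Expressing a connection cost through component counts at all scales is due to Chazelle, Rubinfeld and Trevisan [5].
- Exploring an image through the boundaries of blocks appears in Ron and Tsur [11] and in [3]. Random search cutoffs come from [1, 3].
- Hiding the defects at an unknown scale is used in the lower bounds of [3, 9].
- Theorem 4 combines border-connectedness [2], the dyadic recursion of [3], and multilevel Monte Carlo [6].

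Section 2 proves Theorem 1. Section 3 sets up both lower bounds. Sections 4, 5 and 6 prove Theorems 3, 2 and 4, respectively.

## 2. The adaptive tester

The tester looks at the image at every resolution. A coarse pixel of side $w$ costs $O(w)$ queries, and an isolated coarse component costs $O(w)$ to repair, so the two costs balance. The tester walks only along the outlines of coarse components. This lets all resolutions share one budget.

### 2.1 A repair lemma

Let $N$ be the least power of two with $N\ge n$. Pixels outside $[n]^2$ are white. A *scale* is a number $w\in\{1,2,4,\dots,N\}$. A *$w$-cell* is a set $(aw,bw)+[w]^2$ with $a,b\in\mathbb Z$. The cells inside the *root* $[N]^2$ form a quadtree. The *rim* of a cell is the set of its pixels that have a neighbor outside it.

Fix a black pixel $o$. The *marked* pixels of a cell are its black rim pixels, together with $o$ if $o$ lies in the cell. A cell is *active* if it has a marked pixel. This can be decided with $4w$ queries. We use two immediate facts.

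- A marked pixel of a cell is marked in every smaller cell that contains it.
- If an inactive cell contains a black pixel, then $X$ is disconnected.

A *$w$-cluster* is a component of the set of active $w$-cells, where cells are adjacent if they share a side. Let $c_w\ge1$ be the number of $w$-clusters, and put
$$\Phi_w=w(c_w-1)+\sum_{C\text{ inactive }w\text{-cell}}\min(w,|X\cap C|).$$
The root has $N^2/w^2$ cells of side $w$, so $\Phi_w\le N^2/w$.

**Lemma 5.** $\operatorname{dist}(X)\le12\sum_w\Phi_w$.

*Proof.* To *join* two pixels means to blacken a shortest lattice path between them. Marks and activity always refer to the original image.

*Step 1.* For $w=1,2,4,\dots,N/2$ in turn, do the following. While two marked pixels of $w$-cells lie in equal or adjacent $2w$-cells, but in different components of the current image, join them. Each join costs at most $6w$.

Before round $w$, the marked pixels of each $w$-cluster lie in one component. For $w=1$ this holds because the 1-clusters are the components of $X$. Round $w$ establishes it for $2w$, because pixels marked at scale $2w$ are also marked at scale $w$. Hence round $w$ makes at most $c_w-1$ joins.

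*Step 2.* Give each cell that meets $X$ an *anchor*: a marked pixel if the cell is active, and any black pixel otherwise. By Step 1, the anchors of an active cell and an active parent are connected.

Call an inactive $w$-cell *heavy* if it has at least $w$ black pixels, and *light* otherwise. Join the anchor of each heavy cell to the anchors of its parent and of its children that meet $X$. This costs at most $4w+4\cdot2w=12w$.

*Step 3.* Keep only the component of the root's anchor. If a pixel of $X$ lies in no light cell, then the anchors of the successive cells containing it are connected, so it is kept. At most $\sum_{C\text{ light}}|X\cap C|$ pixels of $X$ are therefore deleted.

Adding the three costs proves the lemma. ∎

### 2.2 Contours

A *border* at scale $w$ is a side shared by an active and an inactive $w$-cell. Direct it so that the active cell is on its left. Its *successor* is determined by the two cells ahead of it:

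- if the left one is inactive, turn left;
- otherwise, if the right one is inactive, go straight;
- otherwise, turn right.

At each corner, this rule pairs the two borders that bound one run of consecutive active cells around the corner. So the successor map is a permutation. We call its cycles *contours*. The active cells along a contour belong to one cluster, and each step along a contour costs $O(w)$ queries.

A contour is a closed walk. It therefore splits the pixels into two classes, such that adjacent pixels are in different classes exactly when the contour passes between them. Each cluster lies within one class. Call a contour *separating* if its cluster and $o$ are in different classes. This can be decided by counting crossings with an L-shaped path from the cluster to $o$.

**Lemma 6.** If a separating contour exists, then $X$ is disconnected. There are at least $c_w-1$ separating contours at scale $w$.

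*Proof.* No black path crosses a border, because the inactive cell has a white rim. Every cluster contains a black pixel, so the first claim follows.

If a cluster does not contain $o$, a lattice path from it to $o$ crosses its borders an odd number of times. So the path crosses one of its contours an odd number of times. ∎

### 2.3 Sharing the budget between scales

Let $K$ be the least power of two with $K\ge1200/\epsilon$, and let $\Lambda=1+\log_2K$. Let $b_w$ be the number of borders at scale $w$.

The *chain test* at a pixel $x$ examines, at every scale $w\le K$, the cell containing $x$ and its four neighbors. It rejects if an examined inactive cell contains an examined active cell. It costs $O(K)$ queries and rejects only disconnected images. Let $U\subseteq[N]^2$ be the set of pixels at which it rejects.

**Lemma 7.** If $|U|\le N^2/\Lambda$, then $\sum_{w\le K}w^2b_w\le64N^2$.

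*Proof.* A *frontier cell* is an inactive cell in the root that shares a side with an active cell of the same scale. If there are $f_w$ of them at scale $w$, then $b_w\le4f_w+4N/w$.

For $w\ge4$, the *center* of a $w$-cell is its central square of side $w/2$. Suppose $x$ lies in the centers of frontier cells at scales $w'$ and $w$, where $4w'\le w\le K$. Then the $w'$-cell of $x$ and its four neighbors lie inside the inactive $w$-cell. One of those neighbors is active, so $x\in U$.

A pixel outside $U$ thus lies in at most two such centers. Hence
$$\sum_{4\le w\le K}f_ww^2/4\le2N^2+\Lambda|U|\le3N^2.$$
Also $f_ww^2\le N^2$ for $w=1,2$. So $\sum_{w\le K}w^2b_w\le4\cdot14N^2+8N^2$. ∎

### 2.4 Proof of Theorem 1

The tester is as follows.

1. Query $K$ random pixels of $[n]^2$. Accept if all are white. Otherwise let $o$ be a black one.
2. Run the chain test at $3\Lambda$ random pixels of $[N]^2$.
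3. For each scale $w\le K$, perform $K/w$ independent trials. A trial picks a uniform $w$-cell $C$ in the root and reads its rim.
   - If $C$ is inactive, query $w$ random pixels of $C$. Reject if one is black.
   - If $C$ is active, pick one of its four sides at random. If that side is a border, draw $T\in\{1,\dots,K\}$ with $\Pr[T\ge t]=1/t$, and follow the contour for up to $T$ steps. Reject if it closes and is separating.
4. Accept.

If Step 3 exceeds $C_1K\Lambda$ queries, for a large constant $C_1$, the tester stops and accepts. The query bound is then immediate. With unit-cost arithmetic, the running time is linear in the number of queries. Connected images are never rejected.

Let $X$ be $\epsilon$-far. Then $|X|\ge\epsilon n^2$, so Step 1 finds $o$ except with probability $e^{-1200}$. If $|U|>N^2/\Lambda$, Step 2 rejects with probability at least $1-e^{-3}$.

Now assume $|U|\le N^2/\Lambda$. Since $\mathbb ET=O(\Lambda)$, Lemma 7 bounds the expected cost of Step 3, without the cutoff, by
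$$\sum_{w\le K}\frac Kw\cdot O(w)\Big(1+\frac{w^2b_w}{4N^2}\Lambda\Big)=O(K\Lambda).$$
So the cutoff is reached with probability at most $1/10$.

Define $\Phi'_w$ like $\Phi_w$, with $c_w-1$ replaced by the number of separating contours of length at most $K$. At most $4N^2/(w^2K)$ contours are longer than $K$. By Lemmas 5 and 6, and since $n\ge N/2$,
$$\sum_{w\le K}\Phi'_w\ge\frac{\epsilon N^2}{48}-\sum_{w>K}\frac{N^2}w-\sum_w\frac{4N^2}{wK}\ge\frac{(25-1-8)N^2}K=\frac{16N^2}K.$$

A trial finds a given contour of length $t\le K$ with probability $\frac{tw^2}{4N^2}\cdot\frac1t$. It finds a black pixel in a given inactive cell $C$ with probability at least $\frac{w^2}{N^2}\cdot\frac{\min(w,|X\cap C|)}{2w}$. These events are disjoint, so the trial rejects with probability at least $w\Phi'_w/(4N^2)$.

Over all trials these probabilities sum to at least 4. The tester therefore rejects with probability at least $1-e^{-4}-1/10-e^{-1200}>2/3$. ∎

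## 3. Drawings

An *edge* is a side or a diagonal of a unit square of $\mathbb Z^2$. A *drawing* is a finite set of edges in which no two diagonals cross. We view it as a graph.

In the problem $\mathrm{Gap}(\eta,m)$, an algorithm asks whether given edges belong to an unknown drawing in $[m]^2$. It must distinguish, with probability at least $2/3$, connected drawings from drawings with at least $\eta m^2$ components.

**Lemma 8.** Let $\epsilon$ be small and $n\ge1/\epsilon$. Put $\eta=200\epsilon$ and $m=\lfloor n/6\rfloor$, so that $m\ge1/\eta$. An $\epsilon$-tester with $q$ queries gives an algorithm for $\mathrm{Gap}(\eta,m)$ with $O(q)$ queries. The reduction preserves nonadaptivity.

*Proof.* Scale the drawing by 6. Blacken each pixel whose closed unit square, centered at the pixel, meets the scaled drawing. The color of a pixel is determined by a fixed set of $O(1)$ edges.

Each component of the drawing gives a connected set of pixels. Different components are at distance at least $6/\sqrt2>\sqrt5$ after scaling, so their pixels are neither equal nor adjacent. Thus the number of components is preserved.

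Changing one pixel reduces the number of components by at most 3. Since $n\le7m$, we have $\eta m^2\ge3\epsilon n^2+1$. So a drawing with at least $\eta m^2$ components gives an $\epsilon$-far image. ∎

In Sections 4 and 5, $\eta$ is sufficiently small and $m\ge1/\eta$. We write TV for total variation distance.

**Routing.** Let $a_1<\dots<a_r$ and $b_1<\dots<b_r$ be integers with $|a_i-b_i|\le D$. Then there are disjoint paths from $(0,a_i)$ to $(D,b_i)$ that form a drawing. Indeed, give path $i$ the height $\operatorname{median}(a_i-x,\,b_i,\,a_i+x)$ at abscissa $x$. These heights are strictly increasing in $i$.

**Columns.** A *column* on $W$ lanes is a drawing between two consecutive vertical lines. Its edges join left vertices in $\{1,\dots,W\}$ to right vertices in $\{1,\dots,W\}$. We use three special columns:

- $I$ has the edges $y\to y$ for all $y$.
- $S^+$ has the edges $y\to y+1$ for $y<W$, together with $1\to1$ and $W\to W$.
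- $S^-$ has the edges $y\to y-1$ for $y>1$, together with $1\to1$ and $W\to W$.

## 4. The nonadaptive lower bound

We build long ribbons whose connectedness depends on the parity of many bits. Each bit is hidden from any query set that is sparse near it. The ribbons follow a random curve, chosen so that no small query set is likely to be dense along most of any ribbon.

### 4.1 The random curve

Let $t=2^h$ and $H=128^h$. Identify $[t]$, in order, with the leaves of a complete binary tree of depth $h$. Give each non-root node $v$ an independent uniform digit $\xi_v\in[128]$. If leaf $i$ has ancestors $v_1,\dots,v_h$ at depths $1,\dots,h$, put
$$f(i)=\sum_{j=1}^h\xi_{v_j}128^{h-j}\in[H].$$

**Lemma 9.** For every finite $\mathcal D\subseteq[t]\times\mathbb Z$,
$$\Pr\Big[\exists y\in\mathbb Z:\ |\{i:(i,y+f(i))\in\mathcal D\}|>t/2\Big]=O\Big(\frac{|\mathcal D|}{tH}\Big).$$

*Proof.* We use a chaining argument. Let $\delta=|\mathcal D|/(tH)$. We may assume $\delta\le1/4$.

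Let $A_j(y)$ be the conditional expectation of $\frac1t|\{i:(i,y+f(i))\in\mathcal D\}|$ given the digits of depth at most $j$. Given those digits, $f(i)$ is uniform on an interval of $128^{h-j}$ integers. Therefore
$$A_0(y)\le\delta,\qquad\sum_yA_j(y)=\delta H,\qquad|A_j(y+1)-A_j(y)|\le128^{j-h}.$$

Put $\Delta_j=A_j-A_{j-1}$. Given the digits of depth less than $j$, the variable $A_j(y)$ is an average of $2^j$ independent variables $Y_v\in[0,1]$, one for each node at depth $j$. Its mean is $A_{j-1}(y)$.

For independent centered $Z_1,\dots,Z_a$, the Marcinkiewicz–Zygmund inequality and convexity give
$$\mathbb E\Big|\sum Z_i\Big|^{16}\le C\,\mathbb E\Big(\sum Z_i^2\Big)^8\le Ca^7\sum\mathbb E|Z_i|^{16},$$
with an absolute constant $C$. Apply this with $\mathbb E|Y_v-\mathbb EY_v|^{16}\le2\,\mathbb EY_v$, and sum over $y$. We get
$$\mathbb E\sum_y|\Delta_j(y)|^{16}=O(2^{-8j}\delta H).$$

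Suppose $|\Delta_j(y)|\ge\alpha$ for some $y$. By the Lipschitz bound, $|\Delta_j|\ge\alpha/2$ on at least $\alpha128^{h-j}/4=\alpha H2^{-7j}/4$ integers. By Markov's inequality, this has probability $O(\alpha^{-17}2^{-j}\delta)$.

Take $\alpha=1/(8j^2)$ and sum over $j$. Except with probability $O(\delta)$, every $y$ satisfies $A_h(y)\le\delta+\sum_j1/(8j^2)<1/2$. ∎

### 4.2 Ribbons and switches

Let $h$ be large, and set
$$W=4t,\quad2^r=128W^3,\quad M=16W^22^r,\quad g=2M,\quad R=gW,\quad k=HR,\quad\omega=\Big\lfloor\frac k{tgr}\Big\rfloor.$$
Then $r=3h+13$ and $k=2^{13h+24}$. Also $k/(tgr)=R\,2^{h-22}/r$, so $\omega\ge R$.

**Ribbons.** A *ribbon* with bits $\sigma\in\{0,1\}^t$ is a sequence of $t$ columns on $W$ lanes. Column $i$ is $I$ if $\sigma_i=0$, and $S^+$ if $\sigma_i=1$. The odd lanes at the left end and the even lanes at the right end are attached to a connected frame.

Lanes 1 and $W$ are unbroken and attached to the frame. Every vertex not connected within the ribbon to one of these lanes lies on a path from left lane $y\ge2$ to right lane $y+|\sigma|\le W-1$. Here $|\sigma|=\sum_i\sigma_i$. Such a path meets nothing else in the ribbon. Hence:

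- If $|\sigma|$ is even, the whole ribbon is connected to the frame.
- If $|\sigma|$ is odd, the paths with $y=2,4,\dots,2t$ are $t$ isolated components.

**Switches.** A *switch* consists of $M+1$ parallel paths, called *rails*. Each of the $M$ gaps between consecutive rails has $r$ *sites*, at which an edge may join the two rails.

In a *closed* switch, each gap independently gets edges at a uniformly random odd subset of its sites. An *open* switch is generated in the same way, and then one uniformly random gap is emptied. Every inner rail is connected to an outer rail. The two outer rails are connected through the switch exactly when it is closed.

**Lemma 10.** Fix a set of queried sites that omits at least one site of every gap. The answers for an open and a closed switch have TV at most $1/(8W)$.

*Proof.* For a closed switch the answers are independent uniform bits. Let gap $i$ have $r_i$ queried sites. The likelihood ratio of open to closed is
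$$\frac1M\sum_i2^{r_i}\mathbf 1[\text{no edge is seen in gap }i].$$
It has mean 1 and variance at most $2^r/M$. So the TV is at most $\frac12\sqrt{2^r/M}=1/(8W)$. ∎

**Gadgets.** We replace each column of a ribbon by a *gadget*. Its left vertices become rails $a_1,\dots,a_W$, and its right vertices become rails $b_1,\dots,b_W$. These are placed in the vertical order $b_1,a_1,b_2,a_2,\dots,b_W,a_W$.

Every edge of $I$ or $S^+$ joins two consecutive rails in this order. Make each consecutive pair the outer rails of an independent switch, which is closed exactly when the corresponding edge is in the column. This replacement preserves the components. A gadget has at most $R$ rails and fewer than $2WM$ gaps.

### 4.3 The random layout

We draw ribbons in *groups* of $g$, so a group has $R$ lanes. All random choices below are independent.

**Slots.** A *slot* draws one gadget of one ribbon, while the other ribbons of the group pass through. The rails and the passing lanes form at most $2R$ tracks in a fixed vertical order.

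The slot has height $3R$. It contains $r$ *windows*, each with $\omega$ abscissae. There is routing space of width $3R$ before, between and after the windows.

In each window, choose a uniform $y\in[R]$ and a uniform abscissa. Run the tracks horizontally at heights $y,y+1,\dots$. Place one site of every gap, as a vertical edge, at the chosen abscissa.

The lanes of the group enter and leave the slot at its lowest $R$ heights. The rails $a_i$ continue the incoming lanes, and the rails $b_i$ continue into the outgoing lanes. All other rail ends lie at the start of the first window or the end of the last.

**Boxes.** A *box* is a row of $g$ slots. Choose a uniform $z\in[g]$, and let ribbon $u$ of the group use slot $u+z\bmod g$. A box draws one column of every ribbon of the group. Its width is $O(gr\omega)=O(k/t)$.

**Tiles.** A *tile* has $t$ stages from left to right. Each stage is a fixed vertical stack of $2H$ positions for boxes. There are $H$ groups. At stage $i$, group $y\in[H]$ uses position $y+f(i)$.

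If leaves $i$ and $i+1$ have their lowest common ancestor at depth $j$, then $|f(i)-f(i+1)|<128^{h-j}$. Leave routing space of width $3R\cdot128^{h-j}$ between these two stages. The total of these widths is
$$3R\sum_{j<h}2^j128^{h-j}=O(k).$$

Surround the tile by a rectangular frame and attach the ribbons to it. The tile has size $O(k)\times O(k)$.

In a YES tile, each ribbon has independent uniform bits of even parity. In a NO tile, the parity is odd. A YES tile is connected, and a NO tile has at least $Hgt=k/4$ components. The *layout* consists of $f$ and the choices made in boxes and windows. It has the same law in both cases, and it determines all edges except those at sites.

### 4.4 Proof of Theorem 3

**Lemma 11.** For any fixed set of $q$ edge queries, the answers on a YES tile and a NO tile have TV $O(q/k^2)$.

*Proof.* Assume $q\ge1$. Fix the layout and a ribbon. Let $\mu_{i,0}$ and $\mu_{i,1}$ be the laws of the answers at the sites of its $i$th gadget, for the two values of $\sigma_i$. Let $d_i$ be their TV.

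The laws for even and odd parity differ by the signed measure $2^{1-t}\bigotimes_i(\mu_{i,0}-\mu_{i,1})$. So their TV is exactly $\prod_id_i$.

Call a slot *sparse* if its windows contain at most $rR\omega/4$ queried vertical edges. In each window, the site of a given gap is uniform over $R\omega$ edges, and the windows are independent. By the AM–GM inequality, in a sparse slot all $r$ sites of a given gap are queried with probability at most $4^{-r}$.

This happens for some gap with probability at most $2WM4^{-r}=1/4$. Otherwise, Lemma 10 gives $d_i\le2W/(8W)=1/4$. Thus $\mathbb Ed_i\le1/2$ in a sparse slot.

Call a box position *dense* if its windows contain more than $grR\omega/8$ queried vertical edges. In any other position, at least half of the slots are sparse. There every ribbon has $\mathbb Ed_i\le3/4$.

Let $\mathcal D$ be the set of dense positions. Since $grR\omega/8\ge Rk/(16t)$, we have $|\mathcal D|/(tH)\le16q/k^2$. By Lemma 9, except with probability $O(q/k^2)$ over $f$, every group uses at least $t/2$ positions that are not dense.

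For such an $f$, independence of the boxes gives $\mathbb E\prod_id_i\le(3/4)^{t/2}$ for every ribbon. The ribbons are independent given the layout. So the total TV is at most
$$O(q/k^2)+Hg(3/4)^{t/2}.$$
Since $t=2^h$ and $Hg\le k=2^{O(h)}$, the last term is at most $1/k^2$ for large $h$. ∎

Choose $h$ maximal with $k\le c/\eta$, where $c$ is a small constant. Then $k=\Theta(1/\eta)$. Place a grid of $\Omega(m^2/k^2)$ independent tiles in $[m]^2$, with neighboring frames sharing sides.

If all tiles are YES, the drawing is connected. If all are NO, it has $\Omega(m^2/k)$ components, which is at least $\eta m^2$ when $c$ is small.

Summing Lemma 11 over the tiles, any $q$ fixed queries distinguish the two cases with advantage $O(q/k^2)$. Averaging gives the same bound for randomized nonadaptive algorithms. Hence $q=\Omega(\eta^{-2})$, and Lemma 8 completes the proof. ∎

## 5. The adaptive lower bound

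We fold a cable of parallel wires back and forth. We then move the folded cable up and down by a hidden random walk. If the walk returns to zero, the cable is intact. If it ends one cable-width higher, the folds close into many cycles. Telling these cases apart requires reading a constant fraction of the length.

We repeat this construction inside itself, and show that a tester must pay $\Omega(1/\eta)$ separately at each level.

### 5.1 Parameters, stacks and words

Put
$$s=\lceil\ln^2(1/\eta)\rceil,\quad B=2s^2+1,\quad w=B+2s+1,\quad\nu=sw^2,\quad M_0=2\nu s,\quad M=M_0+2\nu.$$
Note that $B$ is odd and $w$ is even. For a small constant $c>0$, let
$$L=\Big\lfloor\frac{c\ln(1/\eta)}{\ln\ln(1/\eta)}\Big\rfloor\le s.$$
Define lengths by $\lambda_L=w^{L+1}$ and, for $0\le j<L$,
$$\lambda_j=BM_0\lambda_{j+1},\qquad\ell_j=M\lambda_{j+1}.$$

A *cable* is a sequence of columns on $w$ lanes. A *level-$j$ stack* consists of $w^j$ cables of length $\lambda_j$, placed one above another. We require that, at every horizontal position except at most one, all its cables have the column $I$. The stack is *clean* if there is no exceptional position.

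A *level-$j$ word* is a random string in $\{-1,0,1\}^{\ell_j}$, divided into $M$ *segments* of length $\lambda_{j+1}$. To generate it, choose $2\nu$ segments uniformly and call them *special*. Choose one uniform position in each special segment. Fill these positions with signs in uniformly random order, and put zeros elsewhere. There are two kinds of words:

- A *balanced* word has $\nu$ signs of each kind.
- A *biased* word has $\nu+w/2$ plus signs and $\nu-w/2$ minus signs.

A word is *tame* if all its prefix sums have absolute value less than $sw$.

By Hoeffding's inequality for sampling without replacement [8], the sum of the first $i\le2\nu$ signs deviates from its mean by at least $x$ with probability at most $2e^{-x^2/(4\nu)}$. The mean lies in $[0,w]$. So a word of either kind is tame except with probability $e^{-\Omega(s)}$. This is smaller than any fixed power of $\eta$.

### 5.2 Expanding a stack

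We *expand* a level-$j$ stack using one tame word. The following two operations are applied to each of its cables, with the same word for all cables.

**Fold.** Cut the cable into $B$ pieces of equal length. Place them one above another, in order, rotating the even-numbered pieces by $180^\circ$. The result is the *core*. It has $Bw$ lanes and consists of $M_0$ segments of length $\lambda_{j+1}$.

Next build the *body*. It has $V=(B+2s)w+1=w(w-1)+1$ lanes, and one column for each letter of the word.

- In special segments, the letters $0,+1,-1$ give the columns $I,S^+,S^-$.
- The other $M_0$ segments receive the segments of the core, in order. The core is placed on lanes $sw+u+1,\dots,(s+B)w+u$, where $u$ is the sum of the preceding letters. All other lanes go straight.

By tameness, the core never touches lane 1 or lane $V$.

At either end of the body, *band $i$* denotes lanes $(s+i-1)w+1,\dots,(s+i)w$. Add the following wiring, which does not depend on the word.

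- On the left, band 1 leads to the left end of the original cable. Nested U-turns join the pairs of bands $(2,3),(4,5),\dots,(B-1,B)$.
- On the right, band $B$ leads to the right end of the original cable. Nested U-turns join the pairs $(1,2),(3,4),\dots,(B-2,B-1)$.
- On the left, one vertical path joins lanes $1,\dots,sw+1$. Another joins lanes $(s+B)w,\dots,V$.

Here is the pattern for five bands and a balanced word. Each line stands for $w$ lanes.

```
band 5       +------------------ out
band 4       +---------------+
band 3       +---------------+
band 2       +---------------+
band 1   in -----------------+

left turns: (2,3), (4,5)     right turns: (1,2), (3,4)
```

**Split.** Each segment of the body has at most one column other than $I$. Replace the segment by $w$ cables. The $i$th is a copy of the part induced on lanes $(i-1)(w-1)+1,\dots,i(w-1)+1$. Consecutive cables then contain copies of one common lane. Join the two copies by a vertical edge at both ends of the segment.

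For each of the $M$ segments, the resulting $w^{j+1}$ cables form a level-$(j+1)$ stack. We call these stacks the *children*. When counting components in this construction, we retain all vertices of the columns, including isolated ones.

**Lemma 12.**

(a) Expanding a stack with a tame balanced word preserves the components of the surrounding drawing.

(b) Expanding a clean level-$j$ stack with a tame biased word produces at least $Bw^{j+1}/4$ components inside it, each containing a cycle.

(c) At least half of the children of any stack are clean.

*Proof.* First, splitting always preserves components. The exceptional column of a segment divides each lane into a left path and a right path. If there is no exceptional column, use any column. Contract these paths before splitting. After splitting, contract their copies together with the added vertical edges. Every edge of the body lies in some new cable, so the two contractions give the same graph, up to parallel edges.

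(a) The letters sum to zero, so piece $i$ of the cable occupies band $i$ at both ends. The U-turns join consecutive pieces lane by lane. Contracting the U-turns, the two leads, and the core's lanes in special segments gives back the original cable.

Each body vertex below the core has a neighbor one step to its left that is also below the core, until it reaches the lower vertical path. So these vertices form a connected graph attached to the core by a single edge. The same holds above the core. Neither graph changes the components.

(b) The core consists of straight lanes, and the letters sum to $w$. For $1\le i\le(B-3)/2$, the lanes that start in bands $2i,2i+1$ end in bands $2i+1,2i+2$. Both pairs are joined by nested U-turns. These lanes therefore form $w$ cycles that meet nothing else. Over all cables, this gives $w^{j+1}(B-3)/2\ge Bw^{j+1}/4$ components.

(c) A child that is not clean comes from a special segment or from the parent's exceptional position. There are at most $2\nu+1\le M/2$ such children. ∎

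**Geometry.** Draw the children from left to right, each at heights $1,\dots,w^{j+2}$. The remaining wiring forms $M+1$ connectors before, between and after them.

A connector consists of vertical paths, nested rectangular U-turns of depth at most $w$, and order-preserving routing. Since $V\le w^2$, it fits in height $w^{j+2}$ and length $O(w^{j+2})$. The connectors depend neither on the word nor on the contents of the stack.

### 5.3 The distributions

A *strip* starts as one clean level-0 stack. Expand all stacks at levels $0,1,\dots,L-1$ in turn. Enclose the result in a rectangular frame attached to all lanes at both ends of the original cable. Each stack has a fixed rectangular *territory* in the final drawing, and the territories are nested like a tree.

Let $A_j=M^jw^{j+1}\lambda_j$ be the total area of the level-$j$ stacks of a strip before they are expanded. Then
$$\frac{A_{j+1}}{A_j}=\frac M{M_0}\cdot\frac wB\le\Big(1+\frac1s\Big)\Big(1+\frac2s\Big).$$
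Since $L\le s$, we have $A_L\le e^3A_j$ for every $j$.

The connectors have total length $O(\sum_{j<L}M^{j+1}w^{j+2})=O(M^L\lambda_L)$. So a strip has area $O(A_L)$. This area and all the $\ell_j$ are $s^{O(L)}$. Choose $c$ so that they are at most $\eta^{-1/4}$.

Fill a constant fraction of $[m]^2$ with a grid of strips whose frames share sides. By Lemma 12(c) and $\lambda_j\le B\ell_j$, the number of clean level-$j$ stacks is always
$$\Omega\Big(\frac{m^2M^j}{A_j}\Big)=\Omega\Big(\frac{m^2}{Bw^{j+1}\ell_j}\Big).\tag{1}$$

We define the following distributions, where $0\le j<L$ and $C_0$ is a large constant.

- **YES.** Every stack gets an independent balanced word, conditioned to be tame.
- **NO$_j$.** The same, except that each clean level-$j$ stack independently, with probability $p_j=C_0\eta\ell_j$, gets a biased word conditioned to be tame.

YES drawings are connected by Lemma 12(a). Under NO$_j$, the expected number of biased words tends to infinity as $\eta\to0$, by (1) and $m\ge1/\eta$. By (1), Lemma 12 and a Chernoff bound, the drawing then has at least $\eta m^2$ components with probability $1-o(1)$.

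### 5.4 Each level must be searched

Fix an adaptive algorithm with $q\le L/\eta$ queries. Call a level-$j$ stack *searched* if its territory receives at least $\ell_j/16$ queries. Let $h_j$ be the number of searched level-$j$ stacks.

**Lemma 13.** The acceptance probabilities under YES and NO$_j$ differ by at most $3p_j\,\mathbb E_{\rm YES}[h_j]+o(1)$, uniformly in $j$.

*Proof.* Write $p=p_j$ and $\ell=\ell_j$. Fix the algorithm's coins and all words except those of the clean level-$j$ stacks. Cleanliness depends only on earlier levels, and the fixed data have the same law in both distributions. We prove the bound for each fixing and then average.

*Reduction to reading letters.* In the body of a clean stack, each column is $I$, $S^+$ or $S^-$ according to its own letter. Splitting, and folding with a fixed word, only copy edges to fixed places and add fixed edges. So each edge of the final drawing depends on at most one letter of one remaining word. If it depends on such a letter, it lies in that word's territory.

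We may therefore treat the algorithm as a decision tree that reads at most $q$ letters. This tree is defined on all strings, tame or not.

The tree touches at most $q$ of the independent words. Dropping the conditioning on tameness changes the law of its transcript by at most $qe^{-\Omega(s)}$ in TV. It changes $\mathbb Eh_j$ by at most $q^2e^{-\Omega(s)}=o(1)$.

So let $P$ be the law in which all remaining words are balanced, with no conditioning. Let $Q$ be the law in which each is instead biased with probability $p$. Expectations below are under $P$.

*Spent words.* Suppose $a$ plus signs and $b$ minus signs of a word have been seen. The word becomes *spent*, permanently, as soon as one of the following holds:

1. $\ell/16$ distinct letters have been read;
2. $a+b\ge\nu/2$;
3. $a-b\ge sw$.

Under $P$, the signs appear in uniformly random order. So condition 3 ever occurs with probability $e^{-\Omega(s)}$, by the estimate used for tameness.

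Before condition 1 holds, each new letter is nonzero with conditional probability at most $4\nu/\ell$. To see this, take a word that is consistent with the answers and is nonzero at the new position. Move that sign to any unread position in a segment that is not special. There are at least $\ell M_0/M-\ell/16\ge\ell/2$ choices. Each result is consistent with the answers and arises from at most $2\nu$ words. Since the conditional law is uniform on the consistent words, the bound follows.

The number of signs among the first $\ell/16$ letters read is thus dominated by a binomial variable with mean $\nu/4$. So condition 2 precedes condition 1 with probability at most $e^{-\nu/12}$.

These bounds hold for each word from the moment it is first touched. A word satisfying condition 1 belongs to a searched stack. Hence the number $J$ of spent words satisfies
$$\mathbb EJ\le\mathbb Eh_j+o(1).$$

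*Likelihood ratios.* The positions of the signs have the same law for both kinds of word. So the likelihood ratio of biased to balanced, for the letters seen in one word, is
$$\rho=\prod_{i=0}^{a-1}\Big(1+\frac{w/2}{\nu-i}\Big)\prod_{i=0}^{b-1}\Big(1-\frac{w/2}{\nu-i}\Big).$$
Up to and including the moment the word becomes spent, $a,b\le\nu/2$ and $a-b\le sw$. Pairing the factors with equal $i$ gives
$$0\le\rho\le(1+w/\nu)^{sw}\le e<3.$$

The likelihood ratio of the whole transcript is $Q/P=\prod(1-p+p\rho)$, with one factor for each word. Let $Z$ be the same product, with each $\rho$ frozen when its word becomes spent.

Before a word is spent, every answer that is possible for a biased word is also possible for a balanced word. So each query multiplies $Z$ by a factor with conditional mean 1. This factor differs from 1 by at most $3p/(1-p)\le6p$. Hence
$$\mathbb E(Z-1)^2\le(1+36p^2)^q-1=o(1),$$
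because $p\le C_0\eta^{3/4}$ and $q\le L/\eta$.

A spent word contributes at least $1-p$ to $Q/P$ and at most $1+2p$ to $Z$. So $Q/P\ge Z(1-3p)^J$. It follows that
$$\mathrm{TV}(P,Q)=\mathbb E(1-Q/P)^+\le\mathbb E|1-Z|+3p\,\mathbb EJ\le3p\,\mathbb Eh_j+o(1).\qquad∎$$

### 5.5 Proof of Theorem 2

Suppose the algorithm solves $\mathrm{Gap}(\eta,m)$. Its acceptance probabilities under YES and NO$_j$ differ by at least $1/3-o(1)$. By Lemma 13,
$$\ell_j\,\mathbb E_{\rm YES}[h_j]\ge\frac1{10C_0\eta}\qquad\text{for every }j<L.\tag{2}$$

Give each stack of level $j<L$ the weight $\ell_j$. For $j<L-1$, its children have total weight $M\ell_{j+1}=M\ell_j/(BM_0)\le\ell_j/2$. So a stack and all its descendants have total weight at most $2\ell_j$.

The searched stacks with no searched ancestor have disjoint territories. Each receives a number of queries at least $1/16$ of its weight. Therefore, in every run,
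$$\sum_{j<L}\ell_jh_j\le32q.$$

Together with (2), this gives $q\ge L/(320C_0\eta)$. Lemma 8 completes the proof. ∎

## 6. Estimating the distance

*Proof of Theorem 4.* Use the cells and the parameters $N,K,\Lambda$ of Section 2. If $N\le K$, read the whole image. Assume now that $N>K$.

For a cell $C$, let $\gamma(C)$ be the least number of changes after which every black pixel of $C$ is connected within $C$ to its rim. Then
$$|\gamma([N]^2)-\operatorname{dist}(X)|\le4N\le4N^2/K.$$
For one direction, join a connected image to the rim of the root. For the other, restrict a repaired root to $[n]^2$ and blacken the boundary of $[n]^2$.

For a $w$-cell $C$ with $w\ge2$, put
$$\Delta(C)=\gamma(C)-\sum_{C'\text{ child of }C}\gamma(C').$$
A repair of $C$ restricts to repairs of its children. Conversely, repairing the children and blackening their rims repairs $C$. Hence $0\le\Delta(C)\le8w$.

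Since $\gamma$ vanishes on 1-cells,
$$\frac{\gamma([N]^2)}{N^2}=\sum_{w\ge2}\mathbb E\Big[\frac{\Delta(C_w)}{w^2}\Big],$$
where $C_w$ is a uniform $w$-cell in the root. The terms with $w>K$ sum to at most $8/K$.

Estimate each remaining term by reading $\Lambda K^2/w^2$ independent random $w$-cells in full. This takes at most $\Lambda^2K^2$ nonadaptive queries in total. Each estimate has variance at most $64/(\Lambda K^2)$. By Chebyshev's inequality, their sum is within $16/K$ of its mean with probability at least $3/4$.

After multiplying by $N^2$, the total error is at most $28N^2/K\le\epsilon n^2$. ∎

Theorem 4 bounds the number of queries only. We do not claim a polynomial running time for computing $\gamma$.
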